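\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Holographic dark energy: an exact second law from quantum correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized second law (GSL) is examined on the event horizon of a flat universe with holographic dark energy (HDE), using the entanglement entropy of the interior instead of an entropy assigned at the horizon temperature. The quantum matter is an arbitrary conformal field theory, interacting or not, and its backreaction and trace anomaly are kept exactly. Whenever the dark sector obeys the null energy condition, we prove that an explicit nonlinear combination of the horizon and interior entropies never decreases. With $s$ the interior entropy above its future minimum, it equals $S_{BH}+s-3s^2/4S_{BH}+\dots$, apart from anomaly terms. The ordinary GSL then follows, for any IR cutoff, under explicit holographic bounds on $s/S_{BH}$. Li's model obeys it for every $c\ge1$ if $s\le S_{BH}/14$, and needs no entropy bound while the radiation inside the horizon is lighter than a black hole of that size. The model with the Hubble cutoff, which fails the thermodynamical test, obeys it for any interaction within the dark sector if $c^2=0.7$, $-1\le w_\Lambda\le0$ and $s\le S_{BH}/100$.
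\end{abstract}

\maketitle

According to the holographic principle \cite{holo}, a region of size $L$ holds at most the entropy $S_{BH}=\pi L^2/G$ of a black hole. Cohen, Kaplan and Nelson \cite{ckn} noticed that a field theory from which collapsed states are excluded is limited much more tightly,
\begin{equation}
E\lesssim L/2G\;,\qquad S\lesssim S_{BH}^{3/4}\;. \label{ckn}
\end{equation}
A zero-point energy that saturates the first bound gives holographic dark energy (HDE) \cite{hsu,li}, with $\rho_\Lambda=3c^2/(8\pi GL^2)$. The two simplest models take for $L$ the future event horizon \cite{li}, or the Hubble radius together with an interaction between HDE and dark matter \cite{pz}.

Horvat \cite{horvat} proposed that the horizon and its interior are entangled, with an entanglement entropy of order $S_{BH}$. He then tested both models against the generalized second law (GSL), using a Gibbs entropy for the dark energy. At the event horizon temperature, Li's model passed only for $c=1$. The Hubble model failed at both temperatures considered. Later tests have varied the temperature, the first law and the horizon entropy (see, e.g., \cite{later}), but the interior has remained thermodynamical. The same is true of the tests with a radiation fluid in \cite{dd}.

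For entanglement entropy, the GSL has been proved for perturbations of stationary horizons \cite{wall,pert}. Away from stationarity there are results for holographic matter \cite{fkm,rqfc} and for two-dimensional gravity \cite{franken}, a local differential inequality \cite{bertram}, and a Clausius relation for cosmological horizons \cite{gong}. In general the GSL would follow from quantum focusing \cite{qfc}, whose original form has counterexamples \cite{st} and whose restricted form \cite{rqfc} is a conjecture. We know of no second law for general interacting matter on an evolving four-dimensional horizon at finite backreaction.

Here we derive such a law for conformal matter in a flat universe, and use it to repeat the test of \cite{horvat} with the entanglement entropy itself. The inputs are the quantum null energy condition (QNEC), which is now a theorem, and the Friedmann equations. Comparing an entropy inequality with the focusing of light rays is an idea taken from \cite{fmw,qfc}. The new step is to compare the entropy with the inverse horizon radius, which absorbs the nonlinear term of the Raychaudhuri equation exactly. The main results are the exact law stated after (\ref{star}), and the conditions (\ref{condA}) and (\ref{condB}) for the ordinary GSL.

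We take $H>0$, $a\to\infty$ in the future, and a finite event horizon
\begin{equation}
R=a\chi\;,\qquad \chi=\int_a^\infty\frac{da}{a^2H}\;,\qquad \dot R=HR-1\;. \label{R}
\end{equation}
The dark sector, with density $\rho_d=\rho_\Lambda+\rho_m$ and pressure $p_d$, is classical, and its two parts may exchange energy in any way. The radiation is a unitary conformal field theory, coupled to the dark sector only through gravity. Its state, which we view in the Minkowski space of conformal coordinates, need not be thermal or Gaussian. We require its stress tensor to be homogeneous and isotropic, with density $\rho_r\ge0$ above the conformal vacuum. Then $p_r=\rho_r/3$ and $\rho_r\propto a^{-4}$.

The vacuum contributes through the trace anomaly. With the curvature-squared coupling renormalized so that no higher derivatives appear, the semiclassical Einstein equations are \cite{anom}
\begin{equation}
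H^2-\alpha H^4=\frac{8\pi G}{3}\rho\;,\qquad (1-2\alpha H^2)\dot H=-4\pi G(\rho+p)\;. \label{fried}
\end{equation}
Here $\rho=\rho_d+\rho_r$, $p=p_d+p_r$ and $\alpha=Ga_E/\pi\ge0$, where $a_E$ is the Euler anomaly coefficient ($1/360$ for a real scalar). We assume $\alpha H^2\le1/100$ throughout, and make no expansion in $G$. We write $\Omega_i=8\pi G\rho_i/3H^2$.

We first identify the entropies. The vacuum entanglement across a sphere has an area term, which is part of the Bekenstein--Hawking entropy, and a universal logarithm \cite{chm}. We therefore take
\begin{equation}
S_{hor}=S_{BH}-4a_E\ln(R/\sqrt G)\;,\qquad S_{BH}=\pi R^2/G\;. \label{shor}
\end{equation}
This is also the entropy function associated with (\ref{fried}) by the Clausius relation \cite{anom}. Dark energy, being vacuum energy, is given no entropy beyond (\ref{shor}). As in \cite{horvat}, the entropy of dark matter is left out.

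What remains is the entanglement entropy of the radiation inside the horizon, with its vacuum value subtracted. It is defined without a regulator by \cite{casini}
\begin{equation}
S=K-D\;, \label{S}
\end{equation}
where $D\ge0$ is the relative entropy of the state with respect to the vacuum on the ball, assumed finite. The modular energy $K$ of the ball is \cite{chm}
\begin{equation}
K=2\pi\int_{r<\chi}d^3x\,\frac{\chi^2-r^2}{2\chi}\,a^4\rho_r=\frac{8\pi^2}{15}\rho_rR^4\;. \label{K}
\end{equation}
The ordinary GSL is the statement $\dot S_{hor}+\dot S\ge0$.

We use the QNEC in the following form. Let $\mathcal M$ be a von Neumann algebra with a cyclic and separating vector $|0\rangle$. Let $P\ge0$ annihilate $|0\rangle$, and suppose that $\mathcal M_\tau=e^{i\tau P}\mathcal Me^{-i\tau P}\subset\mathcal M$ for $\tau\ge0$. Then the relative entropy of any normal state with respect to $|0\rangle$ on $\mathcal M_\tau$ is nonincreasing and convex in $\tau$. It is continuously differentiable on open intervals where it is finite. Convexity was proved in \cite{cf} for states of finite $\langle P\rangle$, and the full statement is Theorem 1 of \cite{faulkner}.

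To apply it, let conformal time end at $\eta=0$. The causal diamond of the interior is then $-2\chi<\eta\pm r<0$. The conformal map $\eta\pm r\mapsto-1/(\eta\pm r)$ takes it to the solid future light cone with apex at time $1/2\chi$. These cones are time translates of each other, and time translations have a positive generator. So $D$ is nonincreasing and convex in
\begin{equation}
\lambda=1/\chi\;,\qquad \frac{d}{d\lambda}=\frac{R}{\lambda}\frac{d}{dt}\;,
\end{equation}
which grows to infinity along the horizon. This is the known light-cone form of the QNEC \cite{cone}. Since $K\propto\lambda^{-4}$, we obtain
\begin{equation}
S'\ge K'=-\frac{4K}{\lambda}\;,\qquad S''\le K''=\frac{20K}{\lambda^2}=\frac{8\pi^2R^4}{\lambda^2}(\rho_r+p_r)\;. \label{qnec}
\end{equation}
Primes denote $d/d\lambda$, and $S''$ is meant as a distribution.

Fix a time $t_0$. For $t\ge t_0$ we have $S(t)\ge-D(t)\ge-D(t_0)$, so $S$ is bounded below and we may define
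\begin{equation}
s(t)=S(t)-\inf_{t'\ge t_0}S(t')\ \ge0\;. \label{s}
\end{equation}
When the GSL is tested at one instant, we take $t_0$ to be that instant. Then $s$ is the largest amount of entropy that the interior will go on to lose, and $s\le S$ if $S$ stays nonnegative.

We now turn to the geometry, and suppose that the dark sector obeys the null energy condition (NEC), $\rho_d+p_d\ge0$, for $t\ge t_0$. Then $\dot H\le0$ by (\ref{fried}), and (\ref{R}) gives $HR\ge1$. The inverse radius $Y=1/R=\lambda/a$ satisfies
\begin{equation}
Y'=\frac{1-HR}{a}\le0\;,\qquad Y''=-\frac{R\dot H}{\lambda^2}\ge0\;. \label{Y}
\end{equation}
Write $dS_{hor}=-\mu\,dY$, so that
\begin{equation}
\mu(R)=\frac{2\pi}{G}R(R^2-2\alpha)=2bRS_{BH}\;,\qquad b=1-\frac{2\alpha}{R^2}\;.
\end{equation}
Because $HR\ge1$, we have $b\ge1-2\alpha H^2\ge0.98$, and $\mu$ increases with $R$. Equations (\ref{fried}) and (\ref{Y}) now give $\mu Y''\ge8\pi^2R^4(\rho+p)/\lambda^2$.

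Let $f\in[0,1)$ be any lower bound on the share of the dark sector in the null energy, so that $\rho_d+p_d\ge f(\rho+p)$ for all $t\ge t_0$. The value $f=0$ is always allowed. Comparison with (\ref{qnec}) yields
\begin{equation}
S''\le(1-f)\,\mu(R)\,Y''\;. \label{key}
\end{equation}

If $\mu$ were constant, the ordinary GSL would follow by integrating (\ref{key}) from the far future. But $\mu$ grows with the horizon, and this growth has the wrong sign. To take it into account, define a radius $R_*\ge R$ and an entropy $\Phi$ by
\begin{equation}
s=\mu(R_*)\left(\frac1R-\frac1{R_*}\right),\qquad \Phi=S_{hor}(R_*)\;. \label{star}
\end{equation}
The right side of the first equation increases from $0$ to $\infty$ with $R_*$, so $R_*$ is unique. The exact second law is the following.

{\em If the dark sector obeys the NEC for $t\ge t_0$, then $R_*$, and with it $\Phi$, never decreases for $t\ge t_0$.}

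To prove this, fix $\lambda_1$. Let $R_1$ be the value of $R_*$ there, put $\mu_1=\mu(R_1)$, and consider
\begin{equation}
Z(\lambda)=s(\lambda)-\mu_1\left[Y(\lambda)-1/R_1\right]\;,\qquad Z(\lambda_1)=0\;.
\end{equation}
Since $R$ does not decrease, the set $I$ of all $\lambda\ge\lambda_1$ with $R(\lambda)\le R_1$ is an interval starting at $\lambda_1$. On it, (\ref{Y}) and (\ref{key}) give
\begin{equation}
Z''\le\left[\mu(R)-\mu_1\right]Y''\le0\;,
\end{equation}
so $Z$ is concave on $I$. If $I$ is bounded, then $R=R_1$ at its right end, where $Z=s\ge0$. A concave function that is nonnegative at both ends is nonnegative in between. If $I$ is unbounded, then $Z\ge-\mu_1Y(\lambda_1)$ on it. A concave function that is bounded below on a half-line cannot decrease, so again $Z\ge0$ on $I$.

By (\ref{star}), $Z\ge0$ on $I$ means $R_*\ge R_1$ there. Beyond $I$ we have $R_*\ge R>R_1$, and also $Z\ge s\ge0$. This proves the law.\footnote{The proof used only (\ref{Y}), $S''\le\mu Y''$ and $s\ge0$, so the entropy of a classical fluid can be included. An adiabatic fluid of entropy density $\sigma$ contributes $4\pi\sigma R^3/3\propto\lambda^{-3}$. This obeys the analog of the second inequality in (\ref{qnec}) exactly when the fluid has $(\rho+p)/\sigma\ge2/\pi R$.}

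For $\alpha=0$, Eq.~(\ref{star}) reads
\begin{equation}
s=2\Phi\left(\sqrt{\Phi/S_{BH}}-1\right),\qquad \Phi=S_{BH}+s-\frac{3s^2}{4S_{BH}}+O\!\left(\frac{s^3}{S_{BH}^2}\right). \label{phi}
\end{equation}
In this case no stronger bound on the loss of $S_{hor}+S$ can be drawn from the inequalities we used. Let $Y$ fall linearly in $\lambda$ to a value $1/R_1$ and then stay constant, and let $s=\mu_1(Y-1/R_1)$. This describes a flat universe with $a=\lambda/Y$ and $H=Y-\lambda Y'$, in which $H$ steps down once. Both $s''$ and $Y''$ vanish except at the step, where $s''=\mu Y''$. Along this history $\Phi$ is constant, while $S_{hor}+s$ falls all the way to $\Phi$. The coefficient $3/4$ is optimal in this sense, although we do not claim that a homogeneous quantum state realizes this history.

The exact law limits how far the ordinary GSL can fail. With $\mu_*=\mu(R_*)$ we have
\begin{equation*}
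\mu_*-\mu\le\frac{2\pi}{G}(R_*-R)(3R_*^2-2\alpha)=sR\,\frac{3R_*^2-2\alpha}{R_*^2-2\alpha}\le3.05\,sR\;.
\end{equation*}
Dividing by $\mu=2bRS_{BH}$ gives
\begin{equation}
\mu_*/\mu\le1+2s/S_{BH}\;. \label{ratio}
\end{equation}
The difference $\Phi-S_{hor}$ is the integral of $\mu\,dY$ from $1/R_*$ to $1/R$, so it lies between $s\mu/\mu_*$ and $s$. Hence $0\le S_{hor}+s-\Phi\le2s^2/S_{BH}$, and for any $t_2\ge t_1\ge t_0$,
\begin{equation}
(S_{hor}+S)(t_2)\ \ge\ (S_{hor}+S)(t_1)-\frac{2s(t_1)^2}{S_{BH}(t_1)}\;. \label{total}
\end{equation}
If $s$ obeys (\ref{ckn}), the total entropy can therefore never drop by more than $O(S_{BH}^{1/2})$, even though the interior may lose $S_{BH}^{3/4}$.

There is also a bound on the rate. The proof above showed that $Z'(\lambda_1)\ge0$, which is $-\dot S\le(\mu_*/\mu)\dot S_{hor}$. By (\ref{key}), the same proof applies with $S/(1-f)$ in place of $S$. Using (\ref{ratio}) for this rescaled entropy, we find
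\begin{equation}
\dot S_{hor}+\dot S\ \ge\ \left(f-\frac{2s}{S_{BH}}\right)\dot S_{hor}\;,\qquad \dot S_{hor}\ge0\;. \label{rate}
\end{equation}
No entropy bound has been assumed in (\ref{total}) or (\ref{rate}).

In the radiation era $f$ is small, and we need a second estimate. It uses only (\ref{qnec}), and so holds with or without the NEC. Suppose that $S'=-u<0$ at some $\lambda$. Since $K''$ does not increase,
\begin{equation*}
S(\lambda+\delta)\le S(\lambda)-u\delta+\tfrac12K''(\lambda)\,\delta^2\qquad(\delta\ge0)\;.
\end{equation*}
For $K>0$, the choice $\delta=u/K''$ shows that $u^2\le2K''s$. Together with $u\le4K/\lambda$, this gives
\begin{equation}
-R\dot S\le\min\left\{4K,\ \sqrt{40Ks}\right\}\;. \label{flux}
\end{equation}
Let $y=HR-1$, and let $\epsilon=2GE_r/R=\Omega_r(HR)^2$, where $E_r$ is the radiation energy inside the horizon. Then $K=\epsilon S_{BH}/5$ and $R\dot S_{hor}=2byS_{BH}$. By (\ref{flux}), the ordinary GSL holds whenever $y\ge0$ and
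\begin{equation}
by\ge\frac25\,\epsilon\qquad\mbox{or}\qquad\frac{s}{S_{BH}}\le\frac{b^2y^2}{2\epsilon}\;. \label{local}
\end{equation}

The NEC gives a lower bound on $y$. Under it, neither $\rho_d$ nor $\alpha H^4$ increases. At a later time, when the scale factor is $a/\xi$, the square of the Hubble parameter is thus at most $H^2(1-\Omega_r+\Omega_r\xi^4)$. Equation (\ref{R}) and Jensen's inequality give
\begin{equation}
HR\ge\int_0^1\frac{d\xi}{\sqrt{1-\Omega_r+\Omega_r\xi^4}}\ge\left(1-\tfrac45\Omega_r\right)^{-1/2}.
\end{equation}
It follows that $y/(HR)\ge2\Omega_r/5$, and so $b^2y^2/2\epsilon\ge2b^2\Omega_r/25\ge\Omega_r/14$. Combining this with (\ref{rate}), we reach a criterion in which the IR cutoff does not appear.

{\em If the dark sector obeys the NEC from a given time on, the ordinary GSL holds at that time provided that}
\begin{equation}
\frac{s}{S_{BH}}\le\max\left\{\frac f2,\ \frac{\Omega_r}{14}\right\}\;. \label{condA}
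\end{equation}

For example, take any cutoff with $w_\Lambda=p_\Lambda/\rho_\Lambda\ge-1$, or a true cosmological constant. Once $\rho_m\ge\rho_r$ holds permanently we may put $f=3/7$, and $s\le3S_{BH}/14$ suffices. In the radiation era, $s$ may be nearly as large as $S_{BH}/14$. For comparison, the thermal entropy of the photons inside our horizon is of order $10^{-34}S_{BH}$ \cite{el}.

We can now test Li's model, $L=R$. For $c\ge1$ and $\rho_m\ge0$ it has $\rho_d\ge3/(8\pi GR^2)$, whatever the interaction. This inequality alone turns (\ref{fried}) into $(HR)^2\ge1+\epsilon$. Hence $y\ge\sqrt{1+\epsilon}-1$, and $b\ge0.98$ as before. There are two cases.

For $\epsilon\le1$, concavity of the square root gives $by\ge0.98(\sqrt2-1)\epsilon\ge2\epsilon/5$, which is the first condition in (\ref{local}). For $\epsilon\ge1$, the function $(\sqrt{1+\epsilon}-1)/\sqrt\epsilon$ increases from $\sqrt2-1$, so that $b^2y^2/2\epsilon>0.082>1/14$. We have proved the following, without using the NEC.

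{\em Whenever $\rho_d\ge3/(8\pi GR^2)$, and in particular in Li's model with any $c\ge1$, the ordinary GSL holds provided that}
\begin{equation}
E_r\le R/2G\qquad\mbox{or}\qquad s\le S_{BH}/14\;. \label{condB}
\end{equation}

The first alternative is the energy bound in (\ref{ckn}). The second is far weaker than the entropy bound in (\ref{ckn}). Either of the two bounds on which HDE is founded is thus enough to secure the GSL.

The range of $c$ cannot be enlarged, for the known reason that the horizon shrinks when $c<1$ \cite{li,huang}. Take noninteracting dust and $\alpha=0$. Both $R^2\rho_m\propto\chi^2/a$ and $\epsilon\propto\chi^2/a^2$ tend to zero, so $HR\to c$. Then $d\ln R/d\ln a\to1-1/c<0$ and $R\to0$. Since $S\le K\to0$, a total entropy that starts out positive must decrease at some time.

Next we take $L=H^{-1}$, with pressureless dark matter and any interaction that leads to an event horizon. We allow any function $w_\Lambda(t)$ between $-1$ and $0$, so that the NEC holds. Equation (\ref{fried}) becomes $\Omega_m+\Omega_r=1-c^2-\alpha H^2$.

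Suppose first that $\Omega_m\ge\Omega_r$. Then $\Omega_r\le1/2$, and
\begin{equation*}
-(1-2\alpha H^2)\dot H=\tfrac32H^2\left[\Omega_m+\tfrac43\Omega_r+(1+w_\Lambda)c^2\right]\le\tfrac74H^2\;.
\end{equation*}
Thus $-\dot H<2H^2$, and $\Omega_r\propto a^{-4}H^{-2}$ does not increase. Neither does $\alpha H^2$, so the inequality $\Omega_m\ge\Omega_r$ persists and we may take $f=3/7$. If instead $\Omega_m<\Omega_r$, then $\Omega_r>(0.99-c^2)/2$. In both cases (\ref{condA}) is satisfied when
\begin{equation}
\frac{s}{S_{BH}}\le\frac{0.99-c^2}{28}\;. \label{hubble}
\end{equation}
For the value $c^2=0.7$ used in \cite{horvat}, the Hubble model therefore obeys the GSL at all times at which $s\le S_{BH}/100$.

These conclusions differ from those of \cite{horvat} because the entropy is different. In the accelerating power-law solutions tested there, the horizon grows as $R\propto t$ and $\rho_\Lambda\propto R^{-2}$. The Gibbs relation then gives $T\,dS_\Lambda=(1+3w_\Lambda)\rho_\Lambda V\,dR/R$, with $V=4\pi R^3/3$. For $T\propto1/R$ and $w_\Lambda<-1/3$, the entropy $S_\Lambda$ goes to $-\infty$ like $-R^2$. In Li's model at $T=1/2\pi R$, it equals $-cS_{BH}$ up to a constant. The negative sign was already noted as a difficulty in \cite{horvat}. The entanglement entropy (\ref{S}) cannot behave in this way, since it is bounded below, and that bound is what fixed the sign of $Z$ in our proof.

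In summary, quantum correlations across the event horizon obey an exact second law at finite backreaction, for any conformal field theory and any dark sector that satisfies the NEC. The ordinary GSL follows under the mild conditions (\ref{condA}) or (\ref{condB}). It selects $c\ge1$ in Li's model and does not exclude the Hubble cutoff. These are results about the semiclassical equations (\ref{fried}) and the entropies (\ref{shor}) and (\ref{S}), so gravitons and massive quantum fields are not covered. Nor have we decided the ordinary GSL when both $f$ and $\Omega_r$ are small compared with $s/S_{BH}$, which can happen in the far future of a universe containing only radiation and a cosmological constant. The exact law and the bound (\ref{total}) still hold in that case.

\end{document}
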